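# A Short Proof for Bias Detection via Signaling

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen, Lin, Procaccia, Ramdas and Shapira (2024) asked how many signals are needed to decide whether an agent's bias toward their prior lies above or below a threshold. Their main theorem states that repeating one signaling scheme, computed by a linear program, is optimal among all adaptive algorithms. We give a short, self-contained proof. The key step adds a constant to the likelihoods of each signal, which turns an arbitrary scheme into a feasible solution of the program by one explicit formula. The same step yields their geometric characterization of testability, and it determines the exact sample complexity when errors are allowed.

## 1 Introduction

In your town it rains on one day in four. Your neighbor carries an umbrella when she thinks rain is more likely than not. You have a perfect forecast, but you suspect that she moves only part of the way from her prior to the belief that the evidence warrants. Does she move at least halfway? Telling her the truth will not settle the question. When you announce rain, a neighbor who moves 40% of the way arrives at 0.55, one who moves 60% arrives at 0.70, and both take the umbrella.

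So you explain that you will also announce rain on one dry day in nine. An announcement now warrants a belief of $3/4$. Halfway from $1/4$ to $3/4$ is exactly $1/2$, and the umbrella answers your question. The false alarms made the announcement decisive, and they also made it more frequent: you now wait three days on average instead of four.

Chen et al. [1] introduced this problem for any finite sets of states and actions. They proved that the best expected waiting time of any adaptive algorithm is $1/p^*$, where $p^*$ is the value of a small linear program. Our aim is to show that the false alarms in the example already contain a proof of the general theorem.

**Our approach.** We rescale the utility differences so that, at the prior, every alternative trails the default action by exactly one unit. Each signal then has a *score* for each alternative, linear in the signal's likelihoods. Because of the rescaling, adding $\lambda$ to the likelihood in every state lowers *all* of the signal's scores by exactly $\lambda$. We call this *padding*. The linear program asks that each useful signal have largest score zero, so the amount of padding a signal needs is just its largest score.

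**Our results.** Section 4 proves the main theorem of [1] (Theorem 4.6 there, Theorem 4.3 here) for the same program and under the same assumptions. The original proof uses the splitting lemma and six further lemmas. It divides the belief simplex into three regions, moves posteriors between regions one at a time while rebuilding the adaptive algorithm, reduces to constant algorithms, and then proves a revelation principle.

Our proof uses one affine identity (Lemma 4.1) and one formula (Lemma 4.2). It needs neither the splitting lemma nor the geometry of the simplex. It also never modifies an adaptive algorithm: padding bounds a probability in a single round, and that bound applies directly to any algorithm.

Section 5 derives the geometric characterization of [1] from the same formula. Appendix B shows that allowing error probability $\delta<1/2$ changes the optimum to exactly $(1-2\delta)/p^*$.

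**Related work.** The model, the program and the two theorems we reprove are due to Chen et al. [1], whose proof is the only earlier one we know. Several of our ideas come from it. Padding pulls a posterior toward the prior, as their Lemma 4.3 does. Our Lemma 4.1 is a normalized form of their Lemma 4.7, and our perturbation of the bias level is the argument of their Lemma 4.4. Our contribution is the normalization that treats all signals and actions at once in closed form, and the resulting direct comparison between adaptive algorithms and the program.

Two of the underlying devices are classical in information design. Kamenica and Gentzkow [5] show that optimal persuasion tends to leave the receiver indifferent, and merging signals that share a recommendation is the usual revelation argument [3, 5]. Linear bias appears in Epstein, Noor and Sandroni [4]. Persuasion under this rule, where the bias can be absorbed into the receiver's utility, is studied by de Clippel and Zhang [2]. More recently, Pan et al. [6] use the test of [1] as a subroutine for minimizing regret against a receiver of unknown bias. No result from these papers is used in our proofs.

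## 2 Model

We work in the model of [1].

**Biased agent.** There is a finite state space $\Theta$ with prior $\mu_0$, a finite action set $A$ with $|A|\ge 2$, and a utility function $U:A\times\Theta\to\mathbb R$. A *signaling scheme* $\pi$ sends a signal $s$ from a finite set with probability $\pi(s|\theta)$ in state $\theta$. Write $\pi(s)=\sum_\theta\mu_0(\theta)\pi(s|\theta)$. If $\pi(s)>0$, the Bayesian posterior is $\mu_s(\theta)=\mu_0(\theta)\pi(s|\theta)/\pi(s)$. An agent with *bias level* $w\in[0,1]$ instead believes

$$\nu_s=w\mu_0+(1-w)\mu_s,$$

and takes an action that maximizes expected utility under $\nu_s$. Ties may be broken in any way.

**Assumption 2.1.** Exactly one action, the *default action* $a_0$, is optimal under $\mu_0$.

We write $B=A\setminus\{a_0\}$ for the set of alternatives.

**Bias detection.** Fix a threshold $\tau\in(0,1)$. An *adaptive algorithm* knows $\mu_0$ and $U$ but not $w$. In each round it chooses a scheme based on the history. A fresh state is then drawn from $\mu_0$, a signal is drawn from the scheme, and the agent updates from $\mu_0$ and acts. The scheme, state, signal and action are added to the history.

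The algorithm may stop with the answer "$w\ge\tau$" or "$w\le\tau$" only if that answer is true for every bias level consistent with the history. Let $T$ be the number of rounds played, possibly infinite. The *sample complexity* is $\sup_{w\in[0,1]}\mathbb E_w[T]$. An algorithm is *constant* if it uses the same scheme in every round.

**Preliminaries.** Let $\Delta U(a,a',\theta)=U(a,\theta)-U(a',\theta)$. For $b\in B$, define

$$\gamma_b=\sum_\theta\mu_0(\theta)\Delta U(a_0,b,\theta),\qquad d_b(\theta)=\frac{\Delta U(b,a_0,\theta)}{\gamma_b},\qquad h_b(\theta)=(1-\tau)d_b(\theta)-\tau .$$

Assumption 2.1 gives $\gamma_b>0$, so the sign of $d_b^\top\nu$ tells us whether $b$ beats $a_0$ under belief $\nu$. Directly from the definitions,

$$d_b^\top\mu_0=h_b^\top\mu_0=-1,\qquad h_b^\top\mu=d_b^\top\big(\tau\mu_0+(1-\tau)\mu\big)\quad\text{for all }\mu\in\Delta(\Theta).\tag{1}$$

## 3 Warm-Up: Padding the Rain Forecast

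Why one dry day in nine? Let the umbrella give utility $1$ in rain and $-1$ otherwise, and let the default action give $0$. List the states in the order (rain, dry). With $\mu_0=(\frac14,\frac34)$ and $\tau=\frac12$, the umbrella has $d=(2,-2)$ and $h=(\frac12,-\frac32)$. Give a signal $s$ the score

$$\sum_\theta\mu_0(\theta)\pi(s|\theta)h(\theta)=\tfrac18\,\pi(s|\text{rain})-\tfrac98\,\pi(s|\text{dry}).$$

A score of zero means that an agent of bias $\tau$ is indifferent.

The truthful scheme has likelihood vectors $(1,0)$ and $(0,1)$, and the first has score $\frac18$. Adding $\frac18$ to both of its entries gives $(\frac98,\frac18)$, whose score is zero. The likelihoods in each state now sum to $\frac98$. Dividing by this number gives $(1,\frac19)$ and $(0,\frac89)$, which is the scheme from the introduction.

The probability of the first signal has risen from $\frac14$ to $(\frac14+\frac18)/(1+\frac18)=\frac13$. It could not have fallen, since the same amount was added to the numerator and the denominator. The next section carries out this calculation for an arbitrary scheme.

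## 4 The Optimal Signaling Scheme in the General Case

We first express the agent's behavior in terms of scores. We then show that padding makes every scheme comparable to one of a special form. Finally, we check that the schemes of this form are the feasible points of the linear program, and prove the theorem.

### 4.1 Scores

For a signal $s$ of a scheme $\pi$ and an action $b\in B$, define

$$G_b(s)=\sum_\theta\mu_0(\theta)\pi(s|\theta)h_b(\theta),\qquad G(s)=\max_{b\in B}G_b(s).$$

If $\pi(s)>0$, then $G_b(s)=\pi(s)\,h_b^\top\mu_s$. We call $s$ **live** if $G(s)\ge0$.

**Lemma 4.1.** *Suppose $\pi(s)>0$, and let*

$$F_s(w)=(1-w)G(s)+(\tau-w)\pi(s).$$

*On receiving $s$, an agent of bias $w$ takes $a_0$ if $F_s(w)<0$, and takes an action in $B$ if $F_s(w)>0$.*

*Proof.* For each $b\in B$,

$$(1-\tau)\,\pi(s)\,d_b^\top\nu_s=(1-w)G_b(s)+(\tau-w)\pi(s),$$

because both sides are affine in $w$ and, by (1), agree at $w=\tau$ and $w=1$. Maximizing over $b$ shows that $F_s(w)$ has the sign of $\max_{b\in B}d_b^\top\nu_s$. ∎

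### 4.2 Padding

Call a scheme with signal set $A$ **tight** if

$$G_b(a)\le0\ \text{ for all }a\in A,\ b\in B,\qquad\text{with equality when }a=b.$$

Its **value** is $\sum_{b\in B}\pi(b)$.

**Lemma 4.2 (padding).** *If a scheme $\pi$ sends a live signal with probability $q$, then there is a tight scheme of value at least $q$.*

*Proof.* For live $s$, set $\lambda_s=G(s)\ge0$ and let $a(s)\in B$ attain the maximum in $G(s)$. For every other $s$, set $\lambda_s=0$ and $a(s)=a_0$. With $\Lambda=\sum_s\lambda_s$, define

$$\pi'(a|\theta)=\frac1{1+\Lambda}\sum_{s:\,a(s)=a}\big(\pi(s|\theta)+\lambda_s\big).$$

These numbers are nonnegative and sum to $1$ over $a\in A$, so $\pi'$ is a scheme. Since $h_b^\top\mu_0=-1$, its scores are

$$G'_b(a)=\frac1{1+\Lambda}\sum_{s:\,a(s)=a}\big(G_b(s)-\lambda_s\big).$$

Every summand is at most zero, and every summand equals zero when $a=b$. Hence $\pi'$ is tight. Its value is $(q+\Lambda)/(1+\Lambda)$, which is at least $q$ because $q\le1$. ∎

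### 4.3 The Linear Program and Its Optimality

The following is the program of [1]. It has $|A||\Theta|$ variables and $O(|A|^2+|A||\Theta|)$ constraints, so on rational input it can be solved in polynomial time.

> **Algorithm 1.** Let
> $$K(a,a',\theta)=(1-\tau)\Delta U(a,a',\theta)+\tau\sum_{\theta'}\mu_0(\theta')\Delta U(a,a',\theta').$$
> Over all schemes $\pi:\Theta\to\Delta(A)$, maximize $\sum_{b\in B}\sum_\theta\mu_0(\theta)\pi(b|\theta)$ subject to
> $$\sum_\theta\mu_0(\theta)\pi(a|\theta)K(a,a',\theta)\ge0\qquad\text{for all distinct }a,a'\in A,\tag{2}$$
> $$\sum_\theta\mu_0(\theta)\pi(b|\theta)K(b,a_0,\theta)=0\qquad\text{for all }b\in B.\tag{3}$$

The feasible set is compact and contains the scheme that always sends $a_0$, so the maximum is attained. Let $\pi^*$ be any optimal solution and $p^*$ its value. We use the convention $1/0=\infty$.

**Theorem 4.3 (Chen et al. [1]).** *The minimum sample complexity over all adaptive algorithms is $1/p^*$. More precisely:*

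1. *Suppose $p^*>0$. Repeat $\pi^*$ until it sends a signal in $B$. Then answer "$w\ge\tau$" if the agent takes $a_0$, and "$w\le\tau$" otherwise. This constant algorithm is correct and has sample complexity $1/p^*$.*
2. *Every adaptive algorithm satisfies $\Pr_{w=\tau}[T>t]\ge(1-p^*)^t$ for all integers $t\ge0$, and has sample complexity at least $1/p^*$.*

*Proof.* We first read the program in terms of scores. By definition,

$$K(b,a_0,\theta)=\gamma_bh_b(\theta),\qquad K(a,a',\theta)=K(a,a_0,\theta)-K(a',a_0,\theta).$$

Thus (3) says that $G_b(b)=0$ for all $b\in B$. Given this, (2) is automatic for $a'=a_0$, and for $a'=b\in B$ it says that $G_b(a)\le0$. So the feasible schemes are exactly the tight ones, and the objective is their value. By Lemma 4.2,

$$\textit{every scheme sends a live signal with probability at most }p^*.\tag{4}$$

*Part 1.* Since $\pi^*$ is tight, a realized signal $b\in B$ has $G(b)=0$, and therefore $F_b(w)=(\tau-w)\pi^*(b)$. By Lemma 4.1, the agent takes $a_0$ if $w>\tau$ and an action in $B$ if $w<\tau$. At $w=\tau$ both answers are true. The algorithm is therefore correct, and for every $w$ its stopping time is geometric with mean $1/p^*$.

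*Part 2.* Run any adaptive algorithm against $w=\tau$. Let $E_t$ be the event that rounds $1,\dots,t$ are played and none of their signals is live.

On $E_t$, each of these finitely many signals has $F_s(\tau)=(1-\tau)G(s)<0$. Hence they all have $F_s(w)<0$ for every $w$ close enough to $\tau$. By Lemma 4.1, all such agents take $a_0$ in all $t$ rounds. The history is thus consistent with bias levels on both sides of $\tau$, and the algorithm cannot stop.

So on $E_t$ round $t+1$ is played. By (4), whichever scheme is chosen, its signal fails to be live with conditional probability at least $1-p^*$. Starting from $\Pr[E_0]=1$, we obtain

$$\Pr[T>t]\ge\Pr[E_t]\ge(1-p^*)^t.$$

Summing over $t\ge0$ gives $\mathbb E_\tau[T]\ge1/p^*$. ∎

Part 2 also shows that the constant algorithm maximizes the worst-case probability of finishing by any given deadline. Letting it stop sooner, whenever the history happens to settle the question, leaves its sample complexity at $1/p^*$.

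## 5 Geometric Characterization of Testability

We next ask when the optimal sample complexity is $1$, and when it is finite. For $b\in B$, let $I_{b,\tau}$ be the set of posteriors at which an agent of bias $\tau$ is indifferent between $b$ and $a_0$. By (1),

$$I_{b,\tau}=\{\mu\in\Delta(\Theta): h_b^\top\mu=0\}.$$

**Theorem 5.1 (Chen et al. [1, Theorem 5.2]).** *Suppose $\mu_0$ has full support.*

1. *One sample suffices if and only if $\mu_0\in\operatorname{ConvexHull}\big(\bigcup_{b\in B}I_{b,\tau}\big)$.*
2. *The optimal sample complexity is finite if and only if some $I_{b,\tau}$ is nonempty.*
3. *If every $I_{b,\tau}$ is empty, then no algorithm ever stops when $w=\tau$.*

The three cases correspond to $p^*=1$, $p^*>0$ and $p^*=0$. The proof is in Appendix A.

Two details differ from the presentation in [1]. The program is described there as infeasible in the third case, whereas it is feasible with value zero. Also, full support is implicit there and is needed for part 2: a prior concentrated on one state cannot be moved, whatever the sets $I_{b,\tau}$ are. States of probability zero can simply be deleted, and Theorem 4.3 needs no such assumption.

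## 6 Discussion

We close with two limits of the argument.

First, it relies on linear bias, which makes scores linear in the likelihoods. The linear program has the same restriction. Chen et al. [1, Appendix C] also discuss their structural results under nonlinear updating rules with a single-crossing property, and we do not treat those rules.

Second, padding compares schemes but does not optimize them. In the warm-up, padding the truthful scheme happens to give the optimum. In general one must still decide which states to pool, and that is the work left to the linear program.

The lower bound, on the other hand, uses little about the algorithm beyond the one-round estimate (4). This is why it extends to randomized tests that may err, as Appendix B shows.

## A Missing Proof from Section 5

*Proof of Theorem 5.1.* By Theorem 4.3, it suffices to show that the condition in part 1 is equivalent to $p^*=1$, and that the condition in part 2 is equivalent to $p^*>0$.

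If $b\in B$ and $\pi^*(b)>0$, then $0=G_b(b)=\pi^*(b)\,h_b^\top\mu_b$, so $\mu_b\in I_{b,\tau}$. Hence $p^*>0$ implies that some $I_{b,\tau}$ is nonempty. If $p^*=1$, then $\mu_0=\sum_b\pi^*(b)\mu_b$, summed over these signals, so $\mu_0$ lies in the convex hull.

Conversely, suppose $\mu_0=\sum_i p_i\mu^i$ is a finite convex combination with $\mu^i\in I_{b_i,\tau}$. The scheme $\pi(i|\theta)=p_i\mu^i(\theta)/\mu_0(\theta)$ has $G_{b_i}(i)=p_i\,h_{b_i}^\top\mu^i=0$. All its signals are live, so (4) gives $p^*=1$.

Finally, if some $I_{b,\tau}$ is nonempty, then $h_b(\theta)\ge0$ for some state $\theta$. In the scheme that reveals the state, the signal $\theta$ is live, so (4) gives $p^*\ge\mu_0(\theta)>0$. ∎

## B A More General Notion of Correctness

Here algorithms may use private randomness and may stop at any time, including before the first round.

**Theorem B.1.** *Let $0\le\delta<1/2$. Among algorithms that, for each $w$, give a false answer with probability at most $\delta$, the minimum sample complexity is $(1-2\delta)/p^*$.*

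*Proof.* For the upper bound, assume $p^*>0$. With probability $2\delta$, stop immediately and answer by a fair coin. Otherwise run the algorithm of Theorem 4.3. The error probability is at most $\delta$, and the expected number of rounds is $(1-2\delta)/p^*$.

For the lower bound, we may assume $\mathbb E_\tau[T]<\infty$. Run the algorithm against all bias levels using the same private randomness, the same states, and the same random numbers to draw signals. Let $D$ be the event that the run at $w=\tau$ stops without a live signal and answers "$w\ge\tau$".

On $D$, as in the proof of Theorem 4.3, the run at $w=\tau-1/n$ is identical for all large $n$, and its answer is false. Fatou's lemma gives $\Pr[D]\le\delta$. The same argument with $\tau+1/n$ applies to the other answer.

The run at $\tau$ therefore sends a live signal with probability at least $1-2\delta$. Whether round $t$ is played is decided before its state is drawn, so (4) gives

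$$1-2\delta\le\sum_{t\ge1}\Pr_\tau[T\ge t\text{ and signal }t\text{ is live}]\le p^*\sum_{t\ge1}\Pr_\tau[T\ge t]=p^*\,\mathbb E_\tau[T].\qquad∎$$
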